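\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\1}{{\bf 1}}
\newcommand{\id}{{\rm id}}
\newcommand{\wt}[1]{|#1|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tV}{\widetilde{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\begin{Large}
A short proof of the $C_2$-cofiniteness of $2$-cycle permutation orbifold models
\end{Large}
\vskip1cm
{\bf Abstract}
\end{center}
\begin{small}
In this article, we prove by two elementary lemmas that $(V\otimes V)^\sigma$ is $C_2$-cofinite, where $V$ is any nonnegatively graded $C_2$-cofinite vertex operator algebra and $\sigma$ exchanges the factors.
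One lemma is an induction on weights, and the other counts the degree of a polynomial in three variables.
As an application, we recover Abe's theorems, including the one on minimal Virasoro vertex operator algebras, without machine computation.
\end{small}

\section{Introduction}
Let $V$ be a vertex operator algebra and $\sigma$ the automorphism of $V\otimes V$ which exchanges the two factors.
Its fixed points form the $2$-cycle permutation orbifold model $\tV=(V\otimes V)^\sigma$.
We give a short proof that $\tV$ is $C_2$-cofinite whenever $V=\bigoplus_{n\geq0}V_n$ is $C_2$-cofinite (Theorem \ref{main}).
We assume neither that $V$ is simple nor that $V_0=\C\1$, and we obtain an explicit bound for the weights occurring in $\tV/C_2(\tV)$.

The condition in question, due to Zhu \cite{Zhu}, says that the span $C_2(V)$ of the products $a_{(-2)}b$ has finite codimension in $V$.
It does not pass to $\tV$ in an obvious way, because $C_2(\tV)$ is built from fixed vectors only.

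The problem for $\tV$ was taken up by Abe \cite{Abe1}.
For simple $C_2$-cofinite $V$ of CFT type, he showed that the $C_2$-cofiniteness of $\tV$ is equivalent to a finiteness condition on products of two strong generators.
He verified this condition by computer for the minimal Virasoro vertex operator algebras $L(c_{p,q},0)$, and in \cite{Abe2}, with further computer calculations, for all such $V$.
Miyamoto \cite{Miy1} treated finite solvable groups acting on simple algebras.
He first proves cofiniteness for the eigenspaces of an automorphism as modules, and then applies his theorem on fusion products \cite{Miy2}.
Recently Riesen \cite{Rie} settled the case of an arbitrary finite group $G$ acting on a simple algebra $U$.
Another descent criterion, with applications to permutation orbifolds, is given by Gu and Sun \cite{GS}.

Our argument is closest to Riesen's.
Two ideas which we use are found in \cite[Sections 3 and 4]{Rie}: the numerator of a correlation function has bounded degree when an invariant cluster of fields is translated, and auxiliary fields may be inserted to create more such clusters.
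For $|G|=2$, his construction enlarges a two-point function to an eight-point function, bounds its degree through the support of a module over a polynomial ring, and removes the auxiliary fields by using simplicity.
With Noether's degree bound, this shows that $U^G/C_2(U^G)$ is finitely generated.
A separate argument then proves that its map to $U/C_2(U)$ has nilpotent kernel.
Our contribution is the following shortcut, in which four points suffice and none of this commutative algebra or invariant theory is needed.

Call $a\in V\otimes V$ odd if $\sigma a=-a$.
The odd vector $h=\w\otimes\1-\1\otimes\w$ satisfies
\begin{align}\label{key}
(h_{(1)}h)_{(1)}=[h_{(2)},h_{(0)}]=2L_0.
\end{align}
The second equality shows that $\tV$ is spanned in positive weights by products $a_{(n)}b$ of odd vectors.
Modulo $C_2(\tV)$, an induction bounds the weights of $a$ and $b$.
This step combines a use of skew symmetry from \cite[Section 3]{Miy1} with the familiar reduction of weights for intertwining operators (see \cite{Hua}, \cite{Miy2}).
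By \eqref{key} again, $a_{(n)}b$ can be read off from the four-point function of $h,h,a,b$.
Modulo $C_2(\tV)$, the numerator of this function has bounded degree in one direction for each way of splitting the four points into two pairs.
There are three splittings and only three variables, so the total degree is bounded, and the theorem follows.

Section \ref{sect2} lists the standard identities on which the proof rests.
The induction is carried out in Section \ref{sect3}, and the degree count, which completes the proof, in Section \ref{sect4}.
In Section \ref{sect5} we deduce the theorems of \cite{Abe1}.

\section{Preliminaries}\label{sect2}
All vertex operator algebras $V=\bigoplus_{n\geq0}V_n$ are over $\C$ and nonnegatively graded, with $\dim V_n<\infty$.
We write $Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}$, and $L_n=\w_{(n+1)}$ for the modes of the Virasoro vector of the algebra at hand.
The weight of a homogeneous vector $a$ is denoted by $\wt{a}$.
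Thus $\wt{a_{(n)}b}=\wt{a}+\wt{b}-n-1$ and $(L_{-1}a)_{(n)}=-na_{(n-1)}$.
The following identities hold for $a,b,u\in V$ (see \cite[Chapter 3]{LL}).

{\bf Associativity formula:}
\begin{align}\label{asso}
(a_{(m)}b)_{(n)}u=\sum_{i\geq0}(-1)^i\binom{m}{i}\left(a_{(m-i)}b_{(n+i)}u-(-1)^mb_{(m+n-i)}a_{(i)}u\right).
\end{align}

{\bf Skew symmetry:}
\begin{align}\label{skew}
a_{(n)}b=\sum_{i\geq0}\frac{(-1)^{n+1+i}}{i!}L_{-1}^i\,b_{(n+i)}a.
\end{align}

{\bf Locality:} if $k\geq0$ and $a_{(n)}b=0$ for all $n\geq k$, then
\begin{align}\label{loc}
(z_1-z_2)^k[Y(a,z_1),Y(b,z_2)]=0.
\end{align}

{\bf Weak associativity:} for all sufficiently large $r$,
\begin{align}\label{weak}
(x+t)^rY(a,x+t)Y(b,t)u=(x+t)^rY(Y(a,x)b,t)u,
\end{align}
where powers of $x+t$ are expanded in nonnegative powers of $t$.

The subspace $C_2(V)=\langle\, a_{(-2)}b\mid a,b\in V\,\rangle_\C$ is graded.
Hence $V$ is $C_2$-cofinite exactly when $V_n\subset C_2(V)$ for all large $n$.
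The formulas $L_{-1}a=a_{(-2)}\1$ and $(L_{-1}a)_{(n)}=-na_{(n-1)}$ give
\begin{align}\label{c2}
L_{-1}a\in C_2(V),\qquad a_{(m)}b\in C_2(V)\quad\text{for }m\leq-2.
\end{align}

\section{$2$-cycle permutation orbifold models}\label{sect3}
Fix a vertex operator algebra $V$ and put $U=V\otimes V$.
Let $U^{\pm}$ be the eigenspace of $\sigma$ with eigenvalue $\pm1$, so that $\tV=U^+$.
Vectors in $U^+$ are called {\it even} and those in $U^-$ {\it odd}.
All products respect this parity, and the Virasoro vector $\widetilde{\w}=\w\otimes\1+\1\otimes\w$ of $U$ is even.

The vector $h=\w\otimes\1-\1\otimes\w$ is odd of weight $2$, and $h_{(n+1)}=L_n\otimes\id-\id\otimes L_n$.
Therefore $h_{(1)}h=2\widetilde{\w}$.
Together with $[L_1,L_{-1}]=2L_0$ in each factor, this proves \eqref{key} on $U$.

For an integer $d\geq2$, define a graded subspace of $\tV$ by
\[
W_d=\langle\, a_{(n)}b\mid a,b\in U^-\text{ homogeneous},\ \wt{a},\wt{b}\leq d,\ n\in\Z\,\rangle_\C.
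\]

\begin{lemma}\label{reduction}
If $U_n\subset C_2(U)$ for all $n>d$, then $\tV_N\subset W_d+C_2(\tV)$ for all $N>0$.
\end{lemma}
\begin{proof}
For $u\in\tV_N$ we have $2Nu=h_{(2)}(h_{(0)}u)-h_{(0)}(h_{(2)}u)$ by \eqref{key}.
So it is enough to show that $a_{(n)}b\in W_d+C_2(\tV)$ for all homogeneous odd $a,b$ and all $n\in\Z$.
We use induction on $\wt{a}+\wt{b}$.

There is nothing to prove if $\wt{a},\wt{b}\leq d$.
Since $a_{(n)}b\equiv(-1)^{n+1}b_{(n)}a$ modulo $C_2(\tV)$ by \eqref{skew} and \eqref{c2}, we may suppose that $\wt{a}>d$.
Then $a$ is an odd vector of $C_2(U)$.
It is therefore a sum of vectors $v_{(-2)}w$ and $w_{(-2)}v$ of weight $\wt{a}$, with $v$ even, $w$ odd and both homogeneous.
By \eqref{skew}, $w_{(-2)}v\equiv-v_{(-2)}w$ modulo $L_{-1}U^-$.
This leaves two cases.

If $a=L_{-1}w$ with $w$ odd of weight $\wt{a}-1$, then $a_{(n)}b=-nw_{(n-1)}b$, and the induction hypothesis applies.
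If $a=v_{(-2)}w$, then \eqref{asso} gives
\[
a_{(n)}b=\sum_{i\geq0}(i+1)\left(v_{(-2-i)}(w_{(n+i)}b)-w_{(n-2-i)}(v_{(i)}b)\right).
\]
The first term in each summand lies in $C_2(\tV)$, because $v$ and $w_{(n+i)}b$ are even.
The second is a product of two odd vectors whose weights add up to $\wt{a}+\wt{b}-i-2$, so the induction hypothesis applies to it.
\end{proof}

\section{On the finiteness of $\dim\tV/C_2(\tV)$}\label{sect4}
The goal of this section is our main result.

\begin{theorem}\label{main}
If $V$ is a $C_2$-cofinite vertex operator algebra, then so is $\tV$.
More precisely, if $e\geq1$ is an integer such that $V_n\subset C_2(V)$ for all $n>e$, then $\tV_N\subset C_2(\tV)$ for all $N>32e$.
\end{theorem}

The proof follows the next lemma and its corollary, in which $V$ need not be $C_2$-cofinite.
The bound on the degree in $t$ proved below is a four-point instance of the partial translation lemma of \cite[Section 3]{Rie}.

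\begin{lemma}\label{four}
Let $a^1,a^2,a^3,a^4$ be homogeneous odd vectors of weight at most $d$, and let $l,m,n\in\Z$.
If $(a^1_{(l)}a^2)_{(m)}(a^3_{(n)}a^4)$ has weight $N>16d$, then it lies in $C_2(\tV)$.
\end{lemma}
\begin{proof}
Let $\xi$ be any linear form on $\tV$ which vanishes on $C_2(\tV)$ and on $\tV_M$ for all $M\neq N$.
As $C_2(\tV)$ is graded, it suffices to prove that the series
\[
S=\xi\left(Y(Y(a^1,x)a^2,t)\,Y(a^3,y)a^4\right)
\]
is zero.
This series belongs to the integral domain $\mathcal{R}=\C[t,t^{-1}]((x))((y))$.
The coefficients of $Y(a^1,x)a^2$ and of $Y(a^3,y)a^4$ are even, so \eqref{c2} for $\tV$ shows that $S$ contains no positive power of $t$.

Put $k=2d$.
For $s\geq k$, each $a^i_{(s)}a^j$ has negative weight and hence vanishes.
Set
\begin{align*}
\Delta(z_1,z_2,z_3)&=\left(z_1z_2z_3(z_1-z_2)(z_1-z_3)(z_2-z_3)\right)^k,\\
P(z_1,z_2,z_3)&=\Delta(z_1,z_2,z_3)\,\xi\left(Y(a^1,z_1)Y(a^2,z_2)Y(a^3,z_3)a^4\right).
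\end{align*}
The polynomial $\Delta$ is symmetric, and by \eqref{loc} the three vertex operators in $P$ may be written in any order.
Placing $Y(a^i,z_i)$ next to $a^4$ shows that $P$ contains no negative power of $z_i$.
Since $\xi$ sees only the weight $N$, it follows that $P$ is a homogeneous polynomial, possibly zero, of degree
\begin{align}\label{degree}
6k+N-\sum_{i=1}^4\wt{a^i}\ \geq\ N+4k\ >\ 12k.
\end{align}

In $\mathcal{R}$ we have
\begin{align}\label{cluster}
P(x+t,t,y)=\Delta(x+t,t,y)\,S.
\end{align}
Indeed, the coefficient of a given power of $y$ on either side involves only finitely many coefficients $u$ of $Y(a^3,y)a^4$.
Applying \eqref{weak} to these $u$, we find that the two coefficients agree after multiplication by a power of $x+t$, and this factor can be cancelled in $\mathcal{R}$.

Now
\[
\Delta(x+t,t,y)=(xy)^k\left(t(t+x)(t-y)(t+x-y)\right)^k
\]
has degree $4k$ in $t$.
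By \eqref{cluster}, $P(x+t,t,y)$ has degree at most $4k$ in $t$.
Substituting $x=t_2-t_1$, $y=t_1+t_2$ and $t=t_1+t_3$, we see that
\[
Q(t_1,t_2,t_3)=P(t_2+t_3,\ t_1+t_3,\ t_1+t_2)
\]
has degree at most $4k$ in $t_3$.
The indices $1,2,3$ play symmetric roles, so the same bound holds in $t_1$ and in $t_2$.
Thus no monomial of $Q$ has degree greater than $12k$, and \eqref{degree} forces $Q=0$.
The change of variables is invertible, so $P=0$.
Since $\mathcal{R}$ is a domain, \eqref{cluster} gives $S=0$.
\end{proof}

\begin{corollary}\label{two}
For $d\geq2$ and $N>16d$, we have $W_d\cap\tV_N\subset C_2(\tV)$.
\end{corollary}
\begin{proof}
Let $a,b$ be homogeneous odd vectors of weight at most $d$, and suppose that $a_{(n)}b$ has weight $N$.
By \eqref{key} and Lemma \ref{four},
\[
2N\,a_{(n)}b=(h_{(1)}h)_{(1)}(a_{(n)}b)\in C_2(\tV).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
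Put $d=2e$.
Since $(a\otimes\1)_{(-2)}=a_{(-2)}\otimes\id$, and likewise for the second factor, $C_2(U)$ contains $C_2(V)\otimes V+V\otimes C_2(V)$.
Hence $U_n\subset C_2(U)$ for $n>d$.
Lemma \ref{reduction} and Corollary \ref{two} now give $\tV_N\subset C_2(\tV)$ for $N>16d=32e$.
\end{proof}

\section{$C_2$-cofiniteness of $\widetilde{L(c_{p,q},0)}$}\label{sect5}
We finish by deriving the three theorems of \cite{Abe1}.
For $a\in V$, put $a^{\pm}=a\otimes\1\pm\1\otimes a$, and let $\overline{\eta}(a)$ be the class of $a^+$ in $\tV/C_2(\tV)$.

The criterion \cite[Theorem 4.1]{Abe1} concerns a simple $C_2$-cofinite $V$ of CFT type with a finite set $T$ of homogeneous strong generators of positive weight.
It states that $\tV$ is $C_2$-cofinite if and only if the classes $\overline{\eta}(a_{(-n)}b)$ with $a,b\in T$ and $n\geq1$ span a finite dimensional space.
By Theorem \ref{main}, both conditions always hold, which proves the criterion.

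The next statement is the one obtained in \cite{Abe1} by computer.
We do not need it for $C_2$-cofiniteness, but the degree count yields it with the same constant.

\begin{proposition}
In any vertex operator algebra $V$, one has $\overline{\eta}(L_{-n}\w)=0$ for all $n\geq30$.
\end{proposition}
\begin{proof}
Expanding the products gives
\[
2(L_{-n}\w)^+=\widetilde{\w}_{(1-n)}\widetilde{\w}+h_{(1-n)}h.
\]
The first term on the right is in $C_2(\tV)$ by \eqref{c2}, and the second is in $W_2\cap\tV_{n+2}$.
So Corollary \ref{two} covers $n\geq31$.
For $n=30$, it is enough to check that Lemma \ref{four}, and with it Corollary \ref{two}, remains true for $N=16d$.

In that case the degree in \eqref{degree} is still at least $12k$.
Hence $Q=\lambda(t_1t_2t_3)^{4k}$, where $\lambda=Q(1,1,-1)=P(0,0,2)$.
Moving $Y(a^3,z_3)$ to the left, we can write
\begin{align*}
P&=\left(z_3(z_1-z_3)(z_2-z_3)\right)^k\xi\left(Y(a^3,z_3)F(z_1,z_2)\right),\\
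F(z_1,z_2)&=\left(z_1z_2(z_1-z_2)\right)^kY(a^1,z_1)Y(a^2,z_2)a^4.
\end{align*}
Like $P$, the series $F$ has no negative powers.
Its constant term has weight at most $3d-3k<0$ and so vanishes.
Therefore $P(0,0,z_3)=0$, whence $\lambda=0$, and $S=0$ as before.
\end{proof}

Let $p,q\geq2$ be coprime integers and $c_{p,q}=1-6(p-q)^2/(pq)$.
The simple Virasoro vertex operator algebra $L(c_{p,q},0)$ is $C_2$-cofinite (\cite[Section 12]{DLM}, see also \cite{Ara}), a fact which is also an input in \cite{Abe1}.
Applying Theorem \ref{main} to it, we arrive at the last of the three theorems.

\begin{theorem}
For all coprime integers $p,q\geq2$, the vertex operator algebra $(L(c_{p,q},0)\otimes L(c_{p,q},0))^\sigma$ is $C_2$-cofinite.
\end{theorem}

\end{document}
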